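\documentclass[11pt]{amsart}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\config}{config}
\DeclareMathOperator{\life}{life}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\epsi}{\varepsilon}
\newcommand*\strong[1]{\textbf{\textit{#1}}}

\begin{document}
\title[Disks in a strip by a change of basis]{Disks in a strip, wheels, filters, and one change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alpert and Manin found a $\ZZ$-basis for the homology of the space of $n$ labeled
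unit disks in a strip of width $w$. We give a short, self-contained proof of their
theorem. One triangular change of basis, the same for every $w$, splits the
Fox--Neuwirth chain complex into tensor products of complexes of rank at most two.
The homology basis, the finite generation of the twisted algebra, and the integral
barcode can all be read off from this splitting.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $w$ be a positive integer, and place $n$ labeled disks of diameter $1$, with
disjoint interiors, in the strip $\RR\times[0,w]$. Recording their centers gives
the space
\[
\config(n,w)=\bigl\{(p_1,\dots,p_n)\in\bigl(\RR\times[\tfrac12,w-\tfrac12]\bigr)^n :
|p_i-p_j|\ge 1\text{ for }i\ne j\bigr\}.
\]
Our subject is its homology, always with coefficients in $\ZZ$.

For points in the plane, the answer goes back to Arnol'd and F.~Cohen; Sinha
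\cite{Sinha} explains it in terms of tori of orbiting points. The strip was
introduced by Alpert, Kahle and MacPherson \cite{AKM}, who built a cell complex
model and found the growth rate of the Betti numbers. Alpert \cite{Alp} gave a
basis for $w=2$, and Alpert and Manin \cite{AM} gave one for every $w$. Starting
from that basis, Wawrykow \cite{Waw} obtained a finite presentation of the rational
homology as a twisted algebra.

The proof in \cite{AM}, the only one we know of, has two stages. Discrete Morse
theory is used to compute the homology of weighted no-$(w+1)$-equal spaces. The cell
complex of \cite{AKM} is then filtered by layers modeled on those spaces, and the
filtration is split by maps constructed from the geometry of permutohedra. Here we
replace both stages by a single triangular matrix. We also dispense with the cell
complex and its sign conventions. The only outside tools are the Thom isomorphism
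and the formalism of cellular homology.

\subsection{Main results}
The three theorems below are Theorems A, B and C of \cite{AM}. They involve two
kinds of cycles, which we parametrize in \S\ref{S:families}.

In the \strong{wheel} $a_1\cdots a_k$, disks $a_1$ and $a_2$ orbit each other, this
pair and $a_3$ orbit each other, and so on. The result is a torus $T^{k-1}$ of
configurations, which fits in the strip when $k\le w$.

A \strong{filter} is a list of $r\ge2$ wheels with $k>w$ disks in all, such that
omitting any one wheel leaves at most $w$ disks. The wheels spin independently and
slide along the strip, earlier ones passing above later ones. All $r$ can never be
in line at once, and the motions sweep out a cycle $S^{r-2}\times T^{k-r}$.

Setting cycles side by side defines the \strong{concatenation product}
$z_1\mid z_2$. Together with relabeling, it makes $H_*(\config(-,w))$ a
\strong{twisted algebra}. A set of classes generates this algebra if every class is
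a linear combination of products of relabelings of them.

\begin{thmA}\label{thm:FG}
The twisted algebra $H_*(\config(-,w))$ is noncommutative and finitely generated.
For $w\ge2$ it has generators of degree at most $\frac32w-2$, each on at most
$\frac32w$ disks. For $w=1$ it is generated by a single disk.
\end{thmA}

The central result is the basis. We \strong{rank} wheels by their number of disks,
breaking ties by their largest label. In a concatenation, a wheel is \strong{free}
if it is not part of a filter.

\begin{thmA}\label{thm:basis}
The group $H_*(\config(n,w))$ is free abelian. A basis is given by those
concatenations of wheels and filters, on the labels $1,\dots,n$, in which:
\begin{enumerate}[(i)]
\item every wheel begins with its largest label;
\item every filter lists its wheels in increasing order of largest label;
\item of two adjacent free wheels, the left one has the higher rank;
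\item a free wheel directly to the left of a filter outranks the lowest-ranked
wheel of that filter.
\end{enumerate}
\end{thmA}

The persistent homology $PH_*(\config(n,*))$ is the $\ZZ[t]$-module
$\bigoplus_w H_*(\config(n,w))$, where $t$ acts by widening the strip by $1$.

\begin{thmA}\label{thm:PH}
The module $PH_*(\config(n,*))$ is a direct sum of bars, that is, of shifted copies
of $\ZZ[t]$ and $\ZZ[t]/(t^d)$, generated by the cycles of
Theorem~\ref{thm:basis}. A finite bar born at width $w$ dies by width $2w$.
\end{thmA}

\subsection{Proof ideas}
Every filter bounds an obvious chain in a wider strip: replace $S^{r-2}$ by a ball.
So we allow three kinds of factors, namely wheels, filters and filled filters. We
impose rules (i)--(iv), treating a filled filter like its boundary. Our observation
is that the resulting products form a basis of the whole \emph{chain complex}. Since
the rules do not distinguish a filter from its filling, the differential in this
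basis is transparent. A product survives to homology exactly when each of its
filters fits in the strip and none of their fillings does.

Several ingredients come from earlier work. The stratification is that of Fox and
Neuwirth \cite{FN} (see also \cite{GS}), and intersecting orbiting tori with
vertical alignments is a technique found in \cite{Sinha,AKM}. From \cite{AM} we
take the cycles, their ranking, the cutting of words into wheels, and the use of
leading terms. The left-to-right scan in Proposition~\ref{prop:basis} is their
leader--follower rule, which we use to index all chains and no longer to define a
Morse matching. The cutting of words is also the classical one behind Foata's
bijection \cite[\S1.3]{Stanley}, and the first half of Lemma~\ref{lem:lead} is a
geometric form of the triangularity of Lyndon bases \cite[Ch.~5]{Reu}. The spheres
in filters are familiar from no-$k$-equal spaces \cite{BW,DT}. Finally, every finite
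filtered complex over a field splits into pieces of rank one and two \cite{Bar}.
What we add is an explicit multiplicative splitting over $\ZZ$ for this particular
complex.

\subsection*{Structure of the paper}
Section~\ref{sec:setup} sets up the chain complex. Section~\ref{sec:chains} finds
the leading terms of wheels and filters. Section~\ref{sec:split} makes the change
of basis and proves Theorems \ref{thm:FG} and~\ref{thm:basis}, and
Section~\ref{sec:PH} deduces Theorem~\ref{thm:PH}. An appendix works out two
examples.

\section{Topological and combinatorial setup}\label{sec:setup}

Throughout, $A$ is a finite nonempty set of positive integers, used as labels.

\subsection{From disks to points}
Let $X(A)$ be the space of configurations of distinct points $(x_a,y_a)$, $a\in A$,
in the plane. A \strong{column} of a configuration is a maximal set of points with
the same $x$-coordinate. Let $X_w(A)\subset X(A)$ consist of the configurations
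whose columns have at most $w$ points. The next lemma is a consequence of
\cite[Theorem~3.3]{AKM}; we include a direct proof.

\begin{lem}\label{lem:points}
The inclusion $\config(A,w)\subset X_w(A)$ induces an isomorphism on homology.
\end{lem}

\begin{proof}
The relative homology vanishes if we can deform every compact $Q\subset X_w(A)$
into $\config(A,w)$, keeping $Q\cap\config(A,w)$ inside $\config(A,w)$ throughout.

Given a configuration in $Q$, choose heights $h_a\in[\frac12,w-\frac12]$ that space
the points of each column one unit apart, in their given order. For small
$\epsi\in(0,1)$, all nearby configurations satisfy
\begin{equation}\label{eq:heights}
h_a-h_b\ge1\quad\text{whenever }a\ne b,\ |x_a-x_b|<\epsi,\text{ and }y_a\ge y_b.
\end{equation}
Pass to a finite subcover, take the least $\epsi$, and average the heights with a
partition of unity. This gives continuous functions $h_a$ satisfying
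\eqref{eq:heights} on all of $Q$.

Now stretch the $x$-coordinates by a factor growing from $1$ to $1/\epsi$, and then
move each $y_a$ linearly to $h_a$. Both steps preserve the columns and their
internal order, so we stay in $X_w(A)$. The first step decreases no distance. In the
second, two points less than $1$ apart horizontally keep their vertical order, and
their vertical distance moves linearly to a value at least $1$. Hence every
configuration ends in $\config(A,w)$, and one that starts there never leaves.
\end{proof}

These inclusions are compatible with widening, relabeling and concatenation, so we
may work in $X_w(A)$.

\subsection{The chain complex}\label{S:complex}
A \strong{word} $s$ is a nonempty list of distinct labels, and $|s|$ is its length.
A \strong{symbol} on $A$ is a list $f=b_1\mid\cdots\mid b_m$ of words, its
\strong{blocks}, which uses each element of $A$ once. Its \strong{degree} is $|A|-m$
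and its \strong{width} is $\max|b_i|$. To read off the symbol of a configuration,
list its columns from left to right, each from top to bottom. The configurations
with symbol $f$ form a convex open subset $E_f$ of a linear subspace of codimension
$\deg f$.

Let $X_w^j$ be the union of the strata $E_f$ of width at most $w$ and degree at
most $j$. We allow $w=\infty$, and then omit it from the notation. A small
perturbation can split columns but cannot merge them. So $X_w^j$ is open in
$(\RR^2)^A$, and $X_w^j\setminus X_w^{j-1}$ is a closed submanifold of $X_w^j$ whose
components are its strata of degree $j$. By excision and the Thom isomorphism,
$H_i(X_w^j,X_w^{j-1})=0$ for $i\ne j$, while
\[C_j(A,w):=H_j(X_w^j,X_w^{j-1})\]
is free on the symbols of degree $j$ and width at most $w$. Here $f$ stands for a
small disk transverse to $E_f$, oriented once and for all.

For any finite filtration with this vanishing property, the groups
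$H_j(X_w^j,X_w^{j-1})$ and the boundary maps of triples form a chain complex that
naturally computes the homology of the space; a class in $H_j(X_w^j)$ is represented
by its image in this complex \cite[\S V.1]{Dold}. Thus $H_*(X_w(A))$ is the homology
of $C_*(A,w)$, which is the subcomplex of $C_*(A)$ spanned by the symbols of width
at most $w$.

We need no formula for the differential, because our chains all arise as follows. A
smooth map $\phi\colon(M,\del M)\to(X^j,X^{j-1})$ from a compact oriented
$j$-manifold defines a chain $[\phi]\in C_j(A)$, and $\del[\phi]=[\phi|_{\del M}]$.
If $\phi$ is transverse to the strata of degree $j$, then $[\phi]$ is the signed sum
of the symbols of the points at which $\phi$ meets them.

\subsection{Concatenation of chains}
Suppose $A=A_1\sqcup\dots\sqcup A_m$. Applying an increasing diffeomorphism
$\RR\to(i,i+1)$ to the $x$-coordinates of the $i$th factor gives an open embedding
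$\prod_iX(A_i)\to X(A)$ which concatenates symbols. Degrees add, so the cross product
gives a chain map
\[C_*(A_1,w)\otimes\dots\otimes C_*(A_m,w)\to C_*(A,w),\qquad
u_1\otimes\dots\otimes u_m\mapsto u_1\times\dots\times u_m.\]
A product of transverse disks is a transverse disk, so for symbols we have
$f_1\times\dots\times f_m=\pm f_1\mid\cdots\mid f_m$. On homology this is the
concatenation product: on compact sets, linear interpolation joins our embedding to
the map that translates the factors apart.

\section{Chains of wheels and filters}\label{sec:chains}

\subsection{Words as sets of wheels}\label{S:words}
From now on a \strong{wheel} means a word that begins with its largest label, called
its \strong{axle}. Cut a word just before each label that exceeds all earlier ones.
This writes it, in the only possible way, as $s=W_1\cdots W_r$, where the $W_i$ are
wheels with increasing axles. So a word is the same thing as a nonempty set of wheels
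with disjoint labels.

Let $\ell(s)$ be the lowest-ranked wheel of $s$. If $r\ge2$, we call $s$
\strong{compound} and write $s'$ for the word made of its other wheels. For example,
$s=4\,1\,5\,7\,2\,6$ has wheels $4\,1$, $5$ and $7\,2\,6$, so $\ell(s)=5$ and
$s'=4\,1\,7\,2\,6$.

\subsection{The chain of a word}\label{S:families}
A wheel $a_1\cdots a_q$ moves with angles $\theta_2,\dots,\theta_q$: the point $a_i$
is displaced by $\frac i2(\cos\theta_i,\sin\theta_i)$ from the center of mass of
$a_1,\dots,a_{i-1}$. By induction, the unit-diameter disks about $a_1,\dots,a_i$ do
not overlap, and they lie in the disk of diameter $i$ about their center of mass.
For $i=q$ we call that point the \strong{center} of the wheel.

Let $s=W_1\cdots W_r$ be a word of length $k$ on $A$. Put
\[D=\Bigl\{\xi\in\RR^r:\sum\xi_i=0,\ |\xi|\le k^3\Bigr\}.\]
The radius is large enough that every $\xi\in\del D$ has a \strong{gap}: when its
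coordinates are sorted, two consecutive ones differ by more than $k$. Define
\[\phi_s\colon D\times T^{k-r}\to X(A)\]
by putting the center of $W_i$ at $(\xi_i,-ki)$ and letting the torus supply the
angles. Each wheel has a horizontal lane to itself, so no points collide. Over
$\del D$ no column crosses a gap, so there are at least two columns, and each misses
a whole wheel. Thus $\phi_s$ maps the boundary into $X^{k-2}$, and also into
$X_w(A)$ for $w\ge|s'|$. In particular we obtain a chain
\[c(s):=[\phi_s]\in C_{k-1}(A).\]

If $s$ is a wheel, then $D$ is a point, and $c(s)$ is a cycle representing that wheel
for $w\ge|s|$. If $s$ is compound and $|s'|\le w<|s|$, then $\del c(s)$ represents the
filter on $W_1,\dots,W_r$. Indeed, that filter is the same family over
$\del D=S^{r-2}$ with different heights for the centers. These are chosen so that
every wheel is in the strip and $W_i$ lies above $W_l$ whenever $i<l$ and
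$|\xi_i-\xi_l|\le k$. Such heights exist locally on $\del D$, by piling up each side
of a gap separately. The conditions are convex, so a partition of unity gives them
globally. Moving the heights linearly to $-ki$ is then a homotopy in $X_w(A)$ from
the filter to the boundary of $\phi_s$.

\subsection{Leading symbols}
Order words as follows. Shorter words come earlier. For equal length, the word whose
largest label is smaller comes earlier. If these also agree, the lexicographically
\emph{greater} word comes earlier. Order the symbols on $A$ by the first block in
which they differ. A chain has \strong{leading symbol} $f$ if it equals $\pm f$ plus
a linear combination of later symbols, none of them wider than $f$.

\begin{lem}\label{lem:lead}
The chain $c(s)$ has leading symbol $s$. If $s$ is compound, then $\del c(s)$ has
leading symbol $\ell(s)\mid s'$, whose width is $|s'|$.
\end{lem}

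\begin{proof}
The $x$-coordinates of the $k$ points are obtained from $\xi_1,\dots,\xi_r$ and the
$k-r$ cosines by an invertible linear map. So $\phi_s$ has a single column exactly
when $\xi=0$ and all the cosines vanish. Over $\del D$, it has two columns exactly
when each side of a gap is one column, that is, when $\xi$ takes just two values and
all the cosines vanish. Each division of the wheels into a nonempty left set $I$ and
a nonempty right set $J$ occurs in this way for exactly one $\xi\in\del D$. All these
intersections with strata are transverse: the cosines are local coordinates on the
torus there, and a line through the origin is transverse to $\del D$.

When the cosines vanish, each point of a wheel $W$ is either above or below all its
predecessors in $W$. Read from top to bottom, the $2^{|W|-1}$ choices give distinct
words. Only $W$ itself begins with the axle, so it is the earliest of them. Call a
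word a \strong{spin} of $s$ if it results from making such a choice for each wheel
of $s$, keeping the wheels in order. Then $s$ is the earliest of its spins. Writing
$s_I$ for the word made of the wheels in $I$, we have shown that
\[
c(s)=\sum_{a\text{ a spin of }s}\pm\,a,\qquad\quad
\del c(s)=\sum_{(I,J)}\ \sum_{\substack{a\text{ a spin of }s_I\\ b\text{ a spin of }s_J}}\pm\,a\mid b,
\]
with no symbol repeated. This proves the first claim.

In the second sum, each block omits a whole wheel, so it has length at most
$|s|-|\ell(s)|=|s'|$. If $I\ne\{\ell(s)\}$, then $a$ is later than $\ell(s)$: either
it is longer, or it is a spin of a wheel of the same length with a larger axle. Among
the terms with $I=\{\ell(s)\}$, the earliest is $\ell(s)\mid s'$.
\end{proof}

\section{Decomposing the chain complex into tensor products}\label{sec:split}

\subsection{A basis for all chains}
The following definition does not involve $w$.

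\begin{defn}
A \strong{pattern} on $A$ is a list $P=(s_1,\dots,s_m)$ of words, using each element
of $A$ once, such that
\begin{equation}\label{eq:rule}
\text{if $i<m$ and $s_i$ is a wheel, then $s_i$ outranks $\ell(s_{i+1})$.}
\end{equation}
A \strong{standard product} is a pattern together with a choice of factors $u_i$,
where $u_i=c(s_i)$ if $s_i$ is a wheel, and $u_i$ is either $c(s_i)$ or $\del c(s_i)$
if $s_i$ is compound. Its value is the chain $u_1\times\dots\times u_m$.
\end{defn}

Leading symbols multiply. Indeed, a comparison between two concatenations of symbols
on $A_1,\dots,A_m$ is decided in the first factor where they differ, and the width of
a concatenation is the largest width of a factor. So a standard product has a leading
symbol, namely the concatenation of those given by Lemma~\ref{lem:lead}.

\begin{prop}\label{prop:basis}
Every symbol on $A$ is the leading symbol of exactly one standard product.
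\end{prop}

\begin{proof}
Let $f=b_1\mid\cdots\mid b_q$. Say that $b_1$ \strong{leads} if $q\ge2$ and $b_1$ is
a wheel ranked below $\ell(b_2)$. A product of chains $c(s_i)$ and $\del c(s_i)$ with
leading symbol $f$ can begin in two ways.
\begin{enumerate}[(a)]
\item It begins with $\del c(s_1)$, where $\ell(s_1)\mid s_1'=b_1\mid b_2$. This is
possible exactly when $b_1$ leads. Then $s_1$ is determined, since its wheels are
$b_1$ and those of $b_2$. As $s_1$ is compound, \eqref{eq:rule} holds at $i=1$.
\item It begins with $c(b_1)$. If there is a second factor, then $b_2$ is $s_2$ or
$\ell(s_2)$, and either way $\ell(b_2)=\ell(s_2)$. So \eqref{eq:rule} holds at $i=1$
exactly when $b_1$ does not lead.
\end{enumerate}
Thus exactly one first factor is consistent with \eqref{eq:rule}, and it is
consistent whatever the later factors are. Remove its one or two blocks from $f$ and
induct on $q$.
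\end{proof}

For a word $s$, let $K_w(s)$ be the complex spanned by those of $c(s)$ and
$\del c(s)$ that have width at most $w$. By Lemma~\ref{lem:lead}, it is as follows.
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 & w<|s'| & |s'|\le w<|s| & w\ge|s|\\ \hline
s\text{ compound} & 0 & \ZZ\,\del c(s) & \ZZ\,c(s)\xrightarrow{\ \cong\ }\ZZ\,\del c(s)\\[2pt]
s\text{ a wheel} & 0 & 0 & \ZZ\,c(s)
\end{array}
\end{equation}
(For a wheel, the first two columns together mean $w<|s|$.)

\begin{thm}\label{thm:split}
Concatenation gives isomorphisms of chain complexes
\[\bigoplus_{\text{patterns }(s_1,\dots,s_m)}K_w(s_1)\otimes\dots\otimes K_w(s_m)
\ \xrightarrow{\ \cong\ }\ C_*(A,w),\]
compatible with increasing $w$.
\end{thm}

\begin{proof}
The map is a chain map and commutes with the inclusions. The left side has as a basis
the standard products whose leading symbol has width at most $w$. By
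Proposition~\ref{prop:basis}, these correspond bijectively to the basis of symbols on
the right. Under this bijection the matrix of the map is triangular, with $\pm1$ on
the diagonal.
\end{proof}

\subsection{Proofs of the main theorems}
For a word $s$, define a cycle and an interval of widths by
\[
\bigl(z(s),\life(s)\bigr)=
\begin{cases}
\bigl(c(s),\ [\,|s|,\infty)\bigr)&\text{if $s$ is a wheel,}\\
\bigl(\del c(s),\ [\,|s'|,|s|)\bigr)&\text{if $s$ is compound.}
\end{cases}
\]
For a pattern $P$, put $z(P)=z(s_1)\times\dots\times z(s_m)$ and
$\life(P)=\bigcap_i\life(s_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
By \eqref{eq:table}, the complex $K_w(s)$ is $\ZZ\,z(s)$ for $w\in\life(s)$, and is
contractible otherwise. A tensor product with a contractible factor is contractible.
So the summand of $P$ in Theorem~\ref{thm:split} is $\ZZ\,z(P)$ for $w\in\life(P)$,
and has no homology otherwise. By Lemma~\ref{lem:points}, the classes $z(P)$ with
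$w\in\life(P)$ form a basis of $H_*(\config(A,w))$.

These are the classes in the statement. Conditions (i) and (ii) say that each free
wheel or filter is given by a word $s$ as in \S\ref{S:words}. The condition
$w\in\life(s)$ says that $s$ is a wheel that fits in the strip, or a filter for width
$w$; then $z(s)$ represents it by \S\ref{S:families}. Conditions (iii) and (iv)
together are \eqref{eq:rule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FG}]
By Theorem~\ref{thm:basis}, wheels and filters generate. For a filter with $r=2$, the
sphere $\del D$ is two points, so the filter is $\pm W_1\mid W_2\pm W_2\mid W_1$ and
is not needed as a generator. A filter $s$ with $r\ge3$ has
$w\ge|s'|\ge\frac23|s|$. Hence it has at most $\frac32w$ disks, and its degree
$|s|-2$ is at most $\frac32w-2$. A wheel has at most $w$ disks and degree at most
$w-1$, which is at most $\frac32w-2$ when $w\ge2$. Up to relabeling there are
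finitely many such generators, and for $w=1$ only the single disk remains.

Finally, let $V$ be the single disk $1$ and let $W$ be a wheel on the labels
$2,\dots,w+1$. The product $W\mid V$ and the filter $\pm V\mid W\pm W\mid V$ are
distinct basis elements. So $V\mid W$ and $W\mid V$ are linearly independent, and
the algebra is noncommutative.
\end{proof}

\section{Persistent homology}\label{sec:PH}

Since the splitting is the same at every width, it already contains the barcode.

\begin{proof}[Proof of Theorem~\ref{thm:PH}]
By Theorem~\ref{thm:split}, the module $PH_*(\config(n,*))$ is a direct sum over
patterns. The summand of $P$ is $\ZZ\,z(P)$ at the widths in $\life(P)$ and zero
elsewhere, and $t$ takes $z(P)$ to $z(P)$. So each pattern with
$\life(P)=[b,d)\ne\emptyset$ contributes one bar, born at $b$ and dying at $d$. If
$d$ is finite, then $d=|s_i|$ for some compound $s_i$, and
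\[d=|\ell(s_i)|+|s_i'|\le2|s_i'|\le2b.\qedhere\]
\end{proof}

\appendix
\section{Hand calculations for small $n$}

The table lists all patterns for $n=3$. The last column counts standard products,
and its total is $24$, the number of symbols. The Betti numbers are $6$ for $w=1$,
then $1,7$ for $w=2$, and $1,3,2$ for $w\ge3$.
\[
\begin{array}{l|c|c|c}
\text{patterns }P&\deg z(P)&\life(P)&\text{standard products}\\ \hline
(3,2,1)&0&[1,\infty)&1\\
(12,3),\ (13,2),\ (23,1),\ (2,13),\ (3,12)&0&[1,2)&10\\
(21,3),\ (31,2),\ (32,1)&1&[2,\infty)&3\\
(123),\ (132),\ (213),\ (231)&1&[2,3)&8\\
(312),\ (321)&2&[3,\infty)&2
\end{array}
\]

For general $n$, a bar $[2,3)$ in degree $1$ comes from a pattern made of one
compound word $s$ of length $3$ together with single labels. The labels on each side
of $s$ decrease, and those on its left exceed the single label $\ell(s)$. Counting
separately the cases in which $s$ has three wheels and two wheels gives
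\[\sum_{m\ge3}\binom nm\binom{m-1}2+\binom n2\bigl(2^{n-2}-1\bigr)\]
such bars. For $n=12$ this is $47103+67518=114621$, which agrees with the computer
count in the appendix of \cite{AM}.

\end{document}
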